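\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{nota}{Remark}[section]

\title[Thin viscous layers inside another viscous fluid]{On the thin layer limit and the long time dynamics of a viscous layer inside another viscous fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a closed layer of viscous fluid, of thickness of order $\eps$, immersed in a second Stokes fluid, with surface tension on both interfaces. We work in two and three dimensions and allow any ratio of viscosities. We prove that the Geometric Free Boundary Problem, derived formally by Pernas-Casta\~no and Vel\'azquez, approximates the two-fluid flow with an error $O(\eps)$ on every compact interval of its lifespan. In particular the true layer does not break there. If the limit interface relaxes to a sphere, the approximation fails in general at times of order $\eps^{-2}$. We prove that the layer is then governed by a nonlocal thin film equation of third order. When the solution of this equation comes close to a positive equilibrium, the two-fluid flow exists for all time and converges to two nested spheres. In the plane the new equation has an entropy, which excludes rupture with bounded slope.
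\end{abstract}

\maketitle

\section{Introduction}

We consider a closed layer of a viscous fluid $2$, of thickness of order $\eps$, which lies in a container filled with a viscous fluid $1$ and does not touch the walls. Both fluids obey the Stokes equations and both interfaces carry surface tension. We want to know how the layer moves when $\eps$ is small, and whether it breaks.

Pernas-Casta\~no and Vel\'azquez \cite{PV} studied this question in the plane. By formal matched asymptotics they arrived at a model that they called the \textit{Geometric Free Boundary Problem}. The layer is replaced by a single interface $\Gamma(t)$ with twice the surface tension, which generates a Stokes flow $u_0$ in the fluid $1$. The normal velocity $V_n$ and the rescaled thickness $h$ satisfy
\[
V_n=u_0\cdot n,\qquad D_th=(n\cdot\nabla_xu_0\,n)\,h,
\]
where $D_t$ is the derivative along the trajectories of $u_0$. They proved that this model is locally well posed and that $h$ remains positive. These are statements about the model. For the two-fluid problem, the standard theory gives no lower bound on the time of existence as the distance between the interfaces tends to zero.

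In this paper we describe the solutions of the two-fluid problem itself, in dimension $d=2$ or $d=3$ and for arbitrary viscosities. There are three stages.

\textit{Times of order one.} The two-fluid flow exists on every compact interval of the lifespan of the Geometric Free Boundary Problem. The interfaces and the rescaled thickness converge with rate $\eps$ in every $C^\ell$ norm (Theorem \ref{T1}). Apart from $\eps$, nothing is assumed to be small.

\textit{Times of order $\eps^{-2}$.} Suppose that the walls are at rest and that $\Gamma(t)$ tends to a sphere, say of radius one. The model of \cite{PV} predicts that the thickness freezes at some profile $h_\infty$. The true layer continues to move. In the time $s=\eps^2t$ its thickness converges to the solution of
\[
\partial_sH+\dv(Hv)=0,\qquad v=\tfrac12\,\mathcal M_c\big[H\,\nabla(\Delta H+(d-1)H)\big],\qquad H(0)=h_\infty,
\]
which is coupled to an equation for the centre $c$ of the sphere (Theorem \ref{T2}). Here $\mathcal M_c$ is a positive operator of order $-1$ determined by the fluid $1$. The profile $h_\infty$ is an arbitrary smooth positive function, and again the convergence holds throughout the lifespan of the limit.

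\textit{All times.} If $(c,H)$ ever comes close to a positive equilibrium, the layer never breaks and converges to the region between two nested spheres (Theorem \ref{T3}). For $d=2$ this happens whenever $H$ is bounded from below and the circle stays away from the walls. In that dimension $\int H^{-1}$ is an entropy, so that away from the walls $H$ cannot vanish in finite time unless its slope blows up (Theorem \ref{T4}).

We do not prove that every solution of the Geometric Free Boundary Problem is global, nor that every solution of the equation for $H$ is. Our results reduce the question of breaking to these two problems, neither of which contains $\eps$ or the viscosity of the layer.

For fixed $\eps$ the local theory of two-phase Stokes flow is well known (cf.\ \cite{MP}, \cite{PS}, \cite{SW}). The thin film limit for a Stokes layer on a solid substrate was justified by G\"unther and Prokert \cite{GP}. For a layer between two free interfaces, the closest result known to us is that of Castro and Zou \cite{CZ}, who obtained a lifespan independent of the width for the three-phase Muskat problem with equal viscosities and analytic data. Formal lubrication models in which a film is coupled to an outer Stokes flow by an integral operator are used in the study of approaching drops (cf.\ \cite{DSR}, \cite{YD}). Absence of rupture for a model of a sheet without ambient fluid was proved in \cite{FKT}. Entropies for thin film equations go back to Bernis and Friedman \cite{BF}.

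All three stages follow from one energy estimate. We subtract from the flow the inner solution computed in \cite[Section 3]{PV}, and we differentiate only along the layer, as in the regularity theory of laminates \cite{CKV}. The main difficulty is that the dissipation controls the pressure in the layer only with a weight $\sqrt\eps$. We handle it by solving the divergence equation with vector fields adapted to both interfaces.

The paper is organized as follows. Section \ref{S2} contains the equations, the coordinates and some auxiliary lemmas. The energy estimate is proved in Section \ref{S3}. In Section \ref{S4} we justify the Geometric Free Boundary Problem, and in Section \ref{S5} we derive the equation for $H$. Section \ref{S6} deals with global existence and positivity.

\section{Description of the problem and preliminaries}\label{S2}

\subsection{The two-fluid problem and its formal limit}
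Let $D\subset\R^d$, $d\in\{2,3\}$, be a bounded smooth domain, and let $U$ be a smooth time-dependent velocity on $\partial D$ with zero total flux. By a \textit{surface} we mean a smooth closed connected embedded hypersurface that encloses a region compactly contained in $D$. Its outer normal is $n$, and $\kappa=\dv n$ is the sum of its principal curvatures. We write $(\nabla_xu)_{ij}=\partial_ju_i$, and $e(u)$ is the symmetric part of $\nabla_xu$.

The layer lies between an outer surface $\Gamma^+(t)$ and an inner surface $\Gamma^-(t)$. The viscosity $\mu_\eps$ equals $\mu_2>0$ in the layer and $\mu>0$ elsewhere. The surface tension is $1$. The \textit{two-fluid problem} is
\begin{equation}\label{TF}
\begin{gathered}
\int_D\big(2\mu_\eps e(u)-p\,\Id\big):\nabla_x\phi\,dx+\sum_\pm\int_{\Gamma^\pm}\kappa\,\phi\cdot n\,dA=0\quad\text{for all }\phi\in H^1_0(D),\\
\dv_xu=0,\qquad u=U\ \text{on }\partial D,\qquad V_n=u\cdot n\ \text{on }\Gamma^\pm.
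\end{gathered}
\end{equation}
As in \cite{PV}, the initial data are given by a surface $\Gamma_0$ and a smooth function $h_0>0$ on it:
\begin{equation}\label{data}
\Gamma^+(0)=\Gamma_0,\qquad \Gamma^-(0)=\{x-\eps h_0(x)n(x):x\in\Gamma_0\}.
\end{equation}
The Geometric Free Boundary Problem, with data $(\Gamma_0,h_0)$, is
\begin{equation}\label{GF}
\begin{gathered}
\int_D\big(2\mu e(u_0)-p_0\Id\big):\nabla_x\phi\,dx+2\int_{\Gamma}\kappa_0\,\phi\cdot n\,dA=0\quad\text{for all }\phi\in H^1_0(D),\\
\dv_xu_0=0,\qquad u_0=U\ \text{on }\partial D,\qquad V_n=u_0\cdot n,\quad D_th=(n\cdot\nabla_xu_0\,n)h\ \text{ on }\Gamma,
\end{gathered}
\end{equation}
where $\kappa_0$ is the curvature of $\Gamma$. The pair $(u_0,p_0)$ is smooth up to $\Gamma$ on each side. The jump of $\nabla_xu_0$ has the form $a\otimes n$. Incompressibility gives $a\cdot n=0$, and then the balance of tangential stress gives $a=0$. Thus $\nabla_xu_0$ is continuous, and the inner pressure exceeds the outer one by $2\kappa_0$.

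We shall use the following standard local result. No uniformity in $\eps$ is claimed in it.

\begin{prop}\label{local}
Problems \eqref{TF} and \eqref{GF} have unique maximal smooth solutions. A solution extends beyond a finite time if its interfaces remain in a bounded set of $C^5$ embeddings, with tubular neighbourhoods of a fixed width that are disjoint and contained in $D$.
\end{prop}

\begin{proof}
See \cite{PS} and \cite[Section 7]{SW} for $U=0$. We recall the argument in a form that allows $U\ne0$. Write the interfaces as normal graphs $\rho$ over fixed smooth surfaces and pull the Stokes system back. By the Schauder theory for the transmission problem, the evolution law becomes $\rho_t=\mathcal F(t,\rho)$. Here $\mathcal F$ is smooth from an open subset of the little H\"older space $h^{\ell+1+\alpha}$ to $h^{\ell+\alpha}$, for every $\ell\geq2$.

The coefficients of the pulled back system contain only first derivatives of $\rho$, so their variation contributes an operator of order zero to $\partial_\rho\mathcal F$. The part of order one comes from the curvature and from the normal vector. Its symbol is $-a|\xi|-iv\cdot\xi$ with $v$ real, where $a=1/(2\mu+2\mu_2)$ for \eqref{TF} and $a=1/(2\mu)$ for \eqref{GF}. Hence $\partial_\rho\mathcal F$ generates an analytic semigroup in each of these spaces, and the existence, smoothing and continuation theory for fully nonlinear parabolic equations applies (\cite{An}, \cite[Chapter 8]{Lu}). The equation for $h$ is a linear transport equation.
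\end{proof}

For long times we make the following assumption.
\begin{itemize}
\item[(R)] $U=0$, the solution of \eqref{GF} is global, and $\Gamma(t)$ converges in every $C^\ell$ to the boundary of a closed ball contained in $D$.
\end{itemize}
This is trivially true if $\Gamma_0$ is a sphere, and it holds for nearby surfaces by the stability of spheres \cite{PS,SW}. Dilating space and time by the same factor, we take the limit radius equal to $1$. The limit centre is $c_\infty$.

Let $\mathcal E(\Gamma)\geq0$ be the area of $\Gamma$ minus the area of the sphere that encloses the same volume.

\begin{lem}\label{deficit}
If $\Gamma$ is sufficiently close in $C^3$ to a unit sphere, then $\mathcal E(\Gamma)\leq C\norm{\kappa-a}^2_{H^{-1}(\Gamma)}$ for all $a\in\R$.
\end{lem}

\begin{proof}
After a translation and a dilation close to the identity, $\Gamma=\{(1+d\,g(y))^{1/d}y:y\in\mathbb S^{d-1}\}$ with $\int g=0$ and $\int(1+d\,g)^{1+1/d}y=0$. The spherical harmonics of $g$ of degree at most one are therefore $O(\norm g_{L^2}^2)$. Hence $\mathcal Q=\int|\nabla g|^2-(d-1)g^2$ is comparable to $\norm g^2_{H^1}$. The curvature is the variational derivative of the area with respect to $g$. Taylor's formula gives $\mathcal E=\frac12\mathcal Q+o(\norm g_{H^1}^2)$ and $\int(\kappa-a)g\,dy=\mathcal Q+o(\norm g_{H^1}^2)$. The second identity yields $\norm g_{H^1}\leq C\norm{\kappa-a}_{H^{-1}}$, and the first one concludes the proof.
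\end{proof}

\begin{lem}\label{expo}
Assume {\rm(R)}. There is $a>0$ such that, in every $C^\ell$ norm and with rate $e^{-at}$, the surface $\Gamma(t)$ converges to the sphere, $u_0$ tends to zero on each side of $\Gamma(t)$, and $h$ converges to a smooth function $h_\infty>0$ on $\mathbb S^{d-1}$.
\end{lem}

\begin{proof}
Testing \eqref{GF} with solenoidal extensions of normal fields of zero flux, we get $\norm{\kappa_0-\overline{\kappa_0}}_{H^{-1}}\leq C\norm{u_0}_{H^1}$, where the bar denotes the mean. Moreover $\mathcal E'=-\mu\int|e(u_0)|^2$. By Lemma \ref{deficit}, $\mathcal E$ decays exponentially, and then so does $\int_t^\infty\norm{u_0}_{H^1}$. Hence the radial function of $\Gamma(t)$ converges exponentially in $L^2$, and by interpolation in every $C^\ell$. Schauder estimates give the decay of $u_0$, and the transport equation gives the assertion on $h$.
\end{proof}

\subsection{Coordinates}
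We describe $\Gamma^\pm$ over a moving reference surface $\gamma(\cdot,t):\cS\to D$. Three cases will be needed. Each comes with a function $b(t)$, a vector $\beta(t)$, a number $\lambda$ and an orthogonal projection $P$ in $L^2(\cS)$.
\begin{itemize}
\item[(A)] $\cS=\Gamma_0$, and $\gamma$ is a smooth parametrization of a solution of \eqref{GF} on $[0,T]$. We set $b=1$, $\beta=0$, $\lambda=0$, and $P$ removes the mean.
\item[(B)] (R) holds, $\cS=\mathbb S^{d-1}$, and $\gamma$ is the radial parametrization of $\Gamma(t)$ about $c_\infty$, for large $t$. We set $b=e^{-at}$, $\beta=0$, $\lambda=d-1$, and $P$ removes the spherical harmonics of degree at most one.
\item[(C)] $U=0$, $\cS=\mathbb S^{d-1}$ and $\gamma(y,t)=c(t)+y$ for some smooth path $c$. We set $b=0$ and $\beta=c'$, with $\lambda$ and $P$ as in (B). Here $u_0=0$ and $p_0$ is piecewise constant.
\end{itemize}
Put $\tilde\kappa=\kappa_0-\lambda$, and let $\tilde p_0$ be $p_0$ with the constant $2\lambda$ subtracted inside the reference surface. If $p_0$ has zero mean outside that surface, then in all three cases $u_0$, $\tilde p_0$, $\tilde\kappa$ and $\gamma_t-\beta$ are $O(b)$, together with all their one-sided spatial derivatives.

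Let $dy$ be the area element of $\cS$, and let $J(y,\rho,t)$ be the Jacobian of $(y,\rho)\mapsto\gamma+\rho n$. We replace $\rho$ by
\begin{equation}\label{rrho}
r=\int_0^\rho J(y,\rho',t)\,d\rho'.
\end{equation}
This gives a chart $X(y,r,t)$ with $dx=dy\,dr$, defined for $|r|\leq4\delta$ with a fixed $\delta>0$. In particular the velocity $X_t$ of the chart is solenoidal. A vector field $\phi$ has components $\phi^y\in T_y\cS$ and $\phi^r\in\R$ in this chart. The symbols $\nabla$, $\dv$, $\Delta$ without subscript refer to $\cS$, and $\norm\cdot_j$ is the norm of $H^j(\cS)$.

We write the interfaces as $\Gamma^\pm=\{r=f^\pm(y,t)\}$ and set
\[
f=(f^+,f^-),\qquad h_\eps=\frac{f^+-f^-}\eps,\qquad \phi\cdot N^\pm=(\phi^r-\phi^y\cdot\nabla f^\pm)\big|_{\Gamma^\pm}.
\]
Then $\phi\cdot n\,dA=\phi\cdot N^\pm dy$, and the kinematic condition is $f^\pm_t=(u-X_t)\cdot N^\pm$. Until the end of Section \ref{S3} we fix $m\geq6$ and $M\geq1$, take $\eps$ small, and assume
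\begin{equation}\label{H}
\norm{h_\eps}_m\leq M,\qquad h_\eps\geq1/M,\qquad \operatorname{dist}(\gamma,\partial D)\geq1/M,\qquad\norm f_{m+1}\leq\sqrt\eps.
\end{equation}
Constants, including those implicit in $\lesssim$, may depend on $D,\mu,\mu_2,m,M$ and on the solution of \eqref{GF}. They do not depend on $\eps$, on $t$ or on the path $c$.

Next we flatten the interfaces. Let $\cC=\cS\times(-3\delta,3\delta)$ and $\cC_2=\cS\times(-\eps,0)$, with variables $(y,z)$. Take $\chi\in C_c^\infty(-\delta,\delta)$ equal to $1$ on $[-\delta/2,\delta/2]$, and define
\[
r=\eta(y,z)=\zeta(z)+\chi(z)\tilde f(y,z),\qquad
(\zeta,\tilde f)=\begin{cases}(z,\ f^+)&z\geq0,\\(0,\ f^++zh_\eps)&-\eps\leq z\leq0,\\(z+\eps,\ f^-)&z\leq-\eps.\end{cases}
\]
This change of variables is uniformly bi-Lipschitz and maps $\cC_2$ onto the layer. We have $\eta_z=h_\eps$ in $\cC_2$, $\eta_z=1+\chi'\tilde f$ elsewhere, and $\sup_z\norm{\nabla\eta}_m\lesssim\sqrt\eps$. Moreover $\dv_x\phi\,dx=\dv_\eta\phi\,dy\,dz$, where
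\begin{equation}\label{diveta}
\dv_\eta\phi=\eta_z\dv\phi^y-\phi^y_z\cdot\nabla\eta+\phi^r_z=\dv(\eta_z\phi^y)+\partial_z(\phi^r-\phi^y\cdot\nabla\eta).
\end{equation}
Integrating this formula across the layer with $\phi=u-X_t$, we obtain the exact thickness equation
\begin{equation}\label{thick}
\partial_th_\eps+\dv(h_\eps\bar v)=0,\qquad\bar v=\frac1\eps\int_{-\eps}^0(u-X_t)^y\,dz.
\end{equation}
The last equation in \eqref{GF} says that the measure $h\,dA$ is transported by $u_0$. In cases (A) and (B) it therefore reads
\begin{equation}\label{thick0}
\partial_t\hat h+\dv(\hat hv_0)=0,\qquad \hat h=J_0h,\qquad v_0=(u_0-X_t)^y\big|_{r=0},\qquad J_0=J|_{\rho=0}.
\end{equation}

Let $Z_i$ be the unit tangent field of $\cS$ if $d=2$, and the rotated gradients of the three coordinate functions if $d=3$. These fields are divergence free and span every tangent space. On the sphere they generate the rotations. They act on functions and tensors by Lie differentiation, at fixed $z$. Thus they commute with $\dv$ and with the differential, and they can be integrated by parts. We write $Z^I$ for a product of $|I|$ of them.

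Since $H^2(\cS)\subset L^\infty$, the Leibniz rule gives
\begin{equation}\label{comm}
\norm{[Z^I,g_1]g_2}_0\lesssim\norm{g_1}_j\norm{g_2}_{|I|-1},\qquad 1\leq|I|\leq j,\quad j\geq5.
\end{equation}
The other product estimates in Section \ref{S3} are obtained in the same way, by placing one factor in $H^2$.

\subsection{The divergence equation}
We use the following dual norms on $\cC$:
\[
\norm g_\pm^2=\int_{\cC\setminus\cC_2}|g|^2+\eps^{\mp1}\int_{\cC_2}|g|^2.
\]
Notice that $\norm g_+\lesssim\sup_z\norm g_0\lesssim\norm g_{H^1(\cC)}$. We denote by $\bar\nabla\phi$ the list of the components $\phi^y,\phi^r$ and their first derivatives in $(y,z)$.

\begin{lem}\label{bog}
For every $G\in L^2(\cC)$ with zero mean there is $\phi\in H^1_0(\cC)$ such that $\dv_\eta\phi=G$, the functions $\phi\cdot N^\pm$ are constant, and $\norm{\bar\nabla\phi}_+\lesssim\norm G_+$.
\end{lem}

\begin{proof}
The field $\nabla\eta$ is uniformly Lipschitz in $\cC$. We may therefore take $\phi^y$ and $\omega=\phi^r-\phi^y\cdot\nabla\eta$ as unknowns. By \eqref{diveta} we have to solve $\dv(\eta_z\phi^y)+\omega_z=G$, with $\omega$ constant on $z=0$ and on $z=-\eps$.

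If $G$ depends only on $z$, take $\phi^y=0$ and $\omega=\int_{-3\delta}^zG$. Thus we may assume that $G(\cdot,z)$ has zero mean for each $z$.

Let $\bar G=\eps^{-1}\int_{-\eps}^0G\,dz$, so that $\norm{\bar G}_0\leq\norm G_+$. The pair $\phi^y=\chi(z)h_\eps^{-1}\nabla\Delta^{-1}\bar G$, $\omega=0$ satisfies the required bound. Its divergence equals $\bar G$ in $\cC_2$ and has zero mean on each slice. After subtracting it we may also assume $\bar G=0$.

Cover $\cS$ with bounded overlap by balls $B_i$ of radius $\eps$, and let $\vartheta_i$ be a subordinate partition of unity. Then $\vartheta_iG$ has zero mean in the cell $B_i\times(-\eps,0)$, and $G$ has zero mean in each of the two components of $\cC\setminus\cC_2$. In each of these sets we solve for $(\eta_z\phi^y,\omega)$ with zero boundary values by Bogovskii's theorem \cite[Section III.3]{Ga}. The constant in the $L^2$ bound of the gradient is invariant under dilations, so it is uniform. Since $\eta_z$ and $1/\eta_z$ are uniformly Lipschitz in each set, the sum of these solutions has the stated properties.
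\end{proof}

\section{An energy estimate which is uniform in the thickness}\label{S3}

In this section we consider a smooth solution of \eqref{TF} that satisfies \eqref{H}. The letter $j$ stands for either $m-1$ or $m$.

\subsection{The approximate solution}
On the reference surface define the tangent vector $\sigma=2(\mu/\mu_2-1)(e(u_0)n)_{\rm tan}$. The matched expansion of \cite{PV} predicts the velocity gradient $\nabla_xu_0+\sigma\otimes n$ in the layer. Accordingly we set, in Cartesian components,
\[
u^a=u_0\big(X(y,\zeta(z))\big)+\chi(z)\,(\tilde f-f^+)\,J_0^{-1}(\nabla_xu_0\,n+\sigma)\big|_{r=0}\quad\text{in }\cC,
\]
and $u^a=u_0$ in the rest of $D$. This field is Lipschitz and equals $u_0$ for $|z|\geq\delta$.

Let $\Sigma^{\rm out}$ and $\Sigma^{\rm in}$ be the two traces of $\Sigma_0=2\mu e(u_0)-\tilde p_0\Id$ on the reference surface, and let
\[
\Sigma_2=\mu_2\big(2e(u_0)+\sigma\otimes n+n\otimes\sigma\big)-p_2\Id.
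\]
By the choice of $\sigma$, the vectors $\Sigma^{\rm out}n$, $\Sigma^{\rm in}n$ and $\Sigma_2n$ have the same tangential part. Hence we can choose a smooth function $p_2(y,t)=O(b)$ such that
\begin{equation}\label{jumps}
(\Sigma^{\rm out}-\Sigma_2)n=(\Sigma_2-\Sigma^{\rm in})n=\tilde\kappa n.
\end{equation}
We put $p^a=p_2$ in $\cC_2$, $p^a=\tilde p_0(X(y,\zeta(z)))$ in $\cC\setminus\cC_2$, and $p^a=\tilde p_0$ in the rest of $D$. Let $\Sigma^a=2\mu_\eps e(u^a)-p^a\Id$.

Define $w=u-u^a\in H_0^1(D)$. Let $k^\pm$ be $\kappa|_{\Gamma^\pm}-\kappa_0$ minus its mean with respect to $dy$, and $k=(k^+,k^-)$. Then $\norm k_i\lesssim\norm f_{i+2}$ for $0\leq i\leq m-1$. In \eqref{TF}, adding a constant to the curvature of an interface is the same as adding a constant to the pressure inside it. Hence there is a function $q$, which differs from $p-p^a$ by a constant in each of the three regions, such that
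\begin{equation}\label{weq}
\mathfrak a(w,\phi)-\int_Dq\dv_x\phi\,dx+\sum_\pm\int_\cS k^\pm\phi\cdot N^\pm dy=\langle F,\phi\rangle,\qquad\dv_\eta w=G,
\end{equation}
for all $\phi\in H^1_0(D)$. Here $\mathfrak a(w,\phi)=\int_D2\mu_\eps e(w):e(\phi)\,dx$ and
\[
\langle F,\phi\rangle=-\int_D\Sigma^a:\nabla_x\phi\,dx-\sum_\pm\int_\cS\tilde\kappa\,\phi\cdot N^\pm dy,\qquad G=-\dv_\eta u^a.
\]
We normalize $q$ to have zero mean in $\cC\setminus\cC_2$.

\begin{lem}\label{resid}
$F$ and $G$ are supported in $|z|\leq\delta$, and for $|I|\leq j$,
\[
\norm{Z^IF}_{H^{-1}(\cC)}+\norm{Z^IG}_+\lesssim b\norm f_{j+1}.
\]
\end{lem}

\begin{proof}
Call a function \textit{negligible} if it is supported in $|z|\leq\delta$ and its norm in $L^\infty_zH^j$ is $O(b\norm f_{j+1})$. At fixed $y$ we have $\partial_r=\eta_z^{-1}\partial_z$, and the derivative in $y$ at fixed $r$ is $\nabla-\nabla\eta\,\partial_r$. In the layer $\tilde f-f^+=zh_\eps$, so there $\partial_ru^a=J_0^{-1}(\nabla_xu_0\,n+\sigma)$ exactly. Since $\nabla_xr=J_0n$ at $r=0$, it follows that, up to negligible functions,
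\[
\nabla_xu^a=(\nabla_xu_0)(X(y,\zeta))+\mathbf 1_{\cC_2}\,\sigma\otimes n.
\]
The right hand side has zero trace, so $G$ is negligible. This gives the bound for $G$. Likewise, up to negligible functions, $\Sigma^a$ equals $\Sigma_2$ in $\cC_2$ and $\Sigma_0(X(y,\zeta))$ in $\cC\setminus\cC_2$.

In local coordinates $y^i$ on $\cS$, and with Cartesian components of $\phi$,
\[
\Sigma^a:\nabla_x\phi\,dx=\big[\eta_z\,\Sigma^a\nabla_xy^i\cdot\partial_i\phi+\Sigma^a(\nabla_xr-\partial_i\eta\,\nabla_xy^i)\cdot\partial_z\phi\big]\,dy\,dz.
\]
Outside the layer we replace $\eta$ by $\zeta$ and $\Sigma^a$ by $\Sigma_0$, which changes the coefficients by negligible functions. Since $\dv_x\Sigma_0=0$ on each side, the resulting integral over the complement of the layer equals
\[
\int_\cS J_0\big[\Sigma^{\rm in}n\cdot\phi(y,-\eps)-\Sigma^{\rm out}n\cdot\phi(y,0)\big]dy.
\]
In the layer the coefficient of $\partial_z\phi$ is $J_0\Sigma_2n$ plus a negligible function, and $J_0\Sigma_2n$ does not depend on $z$. By \eqref{jumps}, these two main contributions add up to $-\int J_0\tilde\kappa\,n\cdot(\phi(y,0)+\phi(y,-\eps))\,dy$. This cancels the surface terms in $F$, up to densities on $\Gamma^\pm$ that are $O(b\norm f_{j+1})$ in $H^j$.

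There remains $\int_{\cC_2}h_\eps\,\Sigma_2\nabla_xy^i|_{r=0}\cdot\partial_i\phi$. We integrate it by parts in $y$. After applying $Z^I$, it is bounded by $C\eps b\norm{h_\eps}_{j+1}\sup_z\norm\phi_0$, and $\eps\norm{h_\eps}_{j+1}\lesssim\norm f_{j+1}$. Finally, passing from Cartesian components to $(\phi^y,\phi^r)$ multiplies the coefficients by functions that are bounded in $L^\infty_zH^m$.
\end{proof}

The kinematic condition can be written as
\begin{equation}\label{kin}
f^\pm_t+v^\pm\cdot\nabla f^\pm=w\cdot N^\pm+g^\pm-\beta\cdot y,
\end{equation}
where $v^\pm=(u^a-X_t)^y$ and $g^\pm=(u^a-X_t)^r+\beta\cdot y$ on $\Gamma^\pm$. These are smooth functions of $(y,f^+,f^-)$ of size $O(b+|\beta|)$, and $g^\pm$ vanishes for $f=0$. Therefore
\begin{equation}\label{vg}
\norm{v^\pm}_{j+1}\lesssim b+|\beta|,\qquad\norm{g^\pm}_{j+1}\lesssim(b+|\beta|)\norm f_{j+1}.
\end{equation}

\subsection{Estimates for the pressure}
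We measure the velocity and the pressure by
\[
W_i^2=\norm w^2_{H^1(D)}+\sum_{|I|\leq i}\norm{Z^Iw}^2_{H^1(\cC)},\qquad \nu_i=(W_{i-1}W_i)^{1/2},\qquad\Pi_i=\sum_{|I|\leq i}\norm{Z^Iq}_-.
\]
Interpolation on $\cS$ and the trace inequality in $z$ give, for $1\leq i\leq m$,
\begin{equation}\label{interp}
W_{i-1}\lesssim W_0^{1/i}W_i^{1-1/i},\qquad \sup_z\norm w_i\lesssim\nu_i,\qquad W_{i-1}\leq\nu_i\leq W_i.
\end{equation}

For $\phi\in H^1_0(\cC)$ we have $\mathfrak a(w,\phi)=\int_\cC A\bar\nabla w\cdot\bar\nabla\phi$, where $A$ is bounded in $L^\infty_zH^m$ by \eqref{H}. We replace $\phi$ in \eqref{weq} by its tangential derivatives and integrate by parts. This yields
\begin{equation}\label{weqI}
\mathfrak a(Z^Iw,\phi)-\int_\cC Z^Iq\,\dv_\eta\phi+\sum_\pm\int_\cS Z^Ik^\pm\,\phi\cdot N^\pm=\langle Z^IF,\phi\rangle+R_1+R_2+R_3.
\end{equation}
The remainders vanish for $|I|=0$. Two of them are
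\[
R_2=\int_{\cC_2}[Z^I,h_\eps]q\;\dv\phi^y,\qquad R_3=\sum_\pm\int_\cS[Z^I,\nabla f^\pm]k^\pm\cdot\phi^y|_{\Gamma^\pm}.
\]
The term $R_1$ collects the commutators coming from $\mathfrak a$, the term $-\int_\cC[Z^I,\nabla\eta]q\cdot\phi^y_z$, and $\int_{\cC\setminus\cC_2}[Z^I,\eta_z]q\,\dv\phi^y$. Since $\norm{\nabla\eta}_m\lesssim\sqrt\eps$ compensates the weight in $\norm\cdot_-$, estimate \eqref{comm} gives, for $1\leq|I|=i\leq j$,
\begin{equation}\label{R12}
|R_1|\lesssim(W_{i-1}+\Pi_{i-1})\norm\phi_{H^1},\qquad|R_2|\lesssim\Pi_{i-1}\norm{\bar\nabla\phi}_+.
\end{equation}
For the last remainder,
\begin{equation}\label{R3}
|R_3|\lesssim\norm f_{j+1}\sup_z\norm\phi_0\times\begin{cases}\norm k_{j-2}&\text{if }i<j,\\ \norm f_j&\text{if }i=j.\end{cases}
\end{equation}
For $i=j$ we have used $\norm{[Z^I,\nabla f]k}_0\lesssim\norm f_4\norm k_{j-1}+\norm f_{j+1}\norm k_{j-2}$.

\begin{lem}\label{press}
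We have $\Pi_0\lesssim W_0+b\norm f_{j+1}$, and
\begin{align}
\Pi_i&\lesssim W_i+(b+\norm k_{j-2})\norm f_{j+1}\qquad\text{for }i<j,\label{Pi}\\
\Pi_j+\norm{k^++k^-}_{j-1}&\lesssim W_j+(b+\norm f_j)\norm f_{j+1}.\label{Pj}
\end{align}
In case {\rm(C)} we also have
\begin{equation}\label{loj}
\eps\norm k_{-1}\lesssim W_0.
\end{equation}
\end{lem}

\begin{proof}
Let $\tilde G$ be equal to $\eps Z^Iq$ in $\cC_2$ and to $Z^Iq$ elsewhere. For $|I|\geq1$ it has zero mean. For $|I|=0$ we subtract a constant on $\cC\setminus\cC_2$ to make its mean zero. By the normalization of $q$, in both cases $\int\tilde G\,Z^Iq=\norm{Z^Iq}_-^2$ and $\norm{\tilde G}_+\lesssim\norm{Z^Iq}_-$.

Insert in \eqref{weqI} the field that Lemma \ref{bog} associates with $\tilde G$. The surface terms on the left vanish, because $\phi\cdot N^\pm$ is constant and $Z^Ik^\pm$ has zero mean. The bounds for the pressure now follow by induction on $i$ from Lemma \ref{resid}, \eqref{R12} and \eqref{R3}.

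Next take $\phi^y=0$ and $\phi^r=\chi(z)g(y)$. Then $\phi\cdot N^\pm=g$ and $\norm{\bar\nabla\phi}_+\lesssim\norm g_1$. Thus \eqref{weqI} bounds $Z^I(k^++k^-)$ in $H^{-1}$ for $|I|\leq j$, which completes the proof of \eqref{Pj}.

Finally, replace $\chi$ by a piecewise linear cutoff that equals $1$ on one interface and $0$ on the other, and has bounded slope outside the layer. Then $\norm{\bar\nabla\phi}_+\lesssim\eps^{-1}\norm g_1$, and \eqref{weq} gives \eqref{loj}.
\end{proof}

\subsection{The energy inequality}
The area of the graph $r=g(y)$ has the form $\int\mathcal L(y,t,g,\nabla g)\,dy$. Since $dx=dy\,dr$, its curvature is the Euler--Lagrange expression of $\mathcal L$. Let $\alpha^\pm$ be the Hessian of $\mathcal L$ in the gradient variable, evaluated at $f^\pm$. It is uniformly positive definite. Write $f_I=Z^If$ for $|I|\geq1$ and $f_I=f-\bar f$ for $|I|=0$, and define
\[
e_i=\frac12\sum_\pm\sum_{|I|=i}\int_\cS\big(\alpha^\pm\nabla f_I^\pm\cdot\nabla f_I^\pm-\lambda|f_I^\pm|^2\big)dy,\qquad E_j=e_j+K_0e_0.
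\]
The constant $K_0\geq1$ is fixed in the proof below. In cases (B) and (C) we have $\alpha^\pm=\Id+O(b+\norm f_3)$, and $\lambda$ is the first nonzero eigenvalue of $-\Delta$. Hence
\begin{equation}\label{coer}
C^{-1}\norm{Pf}_{j+1}^2-\varrho\leq E_j\leq C\norm{Pf}^2_{j+1}+\varrho,
\end{equation}
with $\varrho=C(b+\norm f_3)\norm f^2_{j+1}$. In case (A) the same holds with $\varrho=0$.

\begin{prop}\label{main}
Assume \eqref{H}. There are constants $K_0,c_0,C>0$ such that, for $j\in\{m-1,m\}$,
\begin{equation}\label{energy}
\frac{dE_j}{dt}+c_0W_j^2\leq C\big(b+|\beta|+W_3+\norm k^2_{j-2}\big)\norm f^2_{j+1}+C\norm f_j\norm f_{j+1}\nu_j+C\,\mathbf 1_{j=m}\norm{h_\eps}^2_{m+1}\Pi_2^2.
\end{equation}
\end{prop}

\begin{proof}
We denote by $\mathcal T$ any constant multiple of the right hand side of \eqref{energy}, and we set
\[
\mathcal J_i=\sum_\pm\sum_{|I|=i}\int_\cS Z^Ik^\pm\,(Z^Iw)\cdot N^\pm dy.
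\]

\textit{Step 1: the surface terms.} Let $|I|\in\{0,j\}$. We omit the sign $\pm$. The difference $\kappa-\kappa_0$ is the sum of three terms: a linear second order operator $\mathsf L$ applied to $f$, the term $-(\alpha-\alpha|_{f=0}):\nabla^2f$, and a smooth function of $(y,f,\nabla f)$ that vanishes to second order at $(f,\nabla f)=0$. The principal part of $\mathsf L$ is $-\alpha|_{f=0}:\nabla^2$. In cases (B) and (C) we have $\mathsf L=-\Delta-\lambda+O(b)$, and $\Delta$ commutes with $Z^I$. In case (A) we have $b=1$. So in all cases
\begin{equation}\label{curv}
Z^Ik=-\dv(\alpha\nabla f_I)-\lambda f_I+\mathcal R_I,\qquad\norm{\mathcal R_I}_0\lesssim(b+\norm f_j)\norm f_{j+1}.
\end{equation}
Differentiating \eqref{kin} we obtain
\begin{equation}\label{kinI}
(Z^Iw)\cdot N=\partial_tZ^If+\tilde v\cdot\nabla f_I+Z^I(\beta\cdot y)+\mathcal R_I',
\end{equation}
where $\tilde v=v+w^y$ if $|I|=j$ and $\tilde v=v$ if $|I|=0$. The remainder consists of $[Z^I,v]\cdot\nabla f-Z^Ig$ and of the terms of $Z^I(w^y\cdot\nabla f)$ in which both factors are differentiated. By \eqref{vg} and \eqref{interp},
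\[
\norm{\mathcal R'_I}_1\lesssim(b+|\beta|+W_3)\norm f_{j+1}+\norm f_j\nu_j.
\]
Moreover $\norm{\tilde v}_{W^{1,\infty}}+\norm{\partial_t\alpha}_{L^\infty}\lesssim b+|\beta|+W_3$.

Multiply \eqref{curv} by $(Z^Iw)\cdot N$ and integrate. The contribution of $\mathcal R_I$ is at most $C(b+\norm f_j)\norm f_{j+1}\nu_j$. In the other terms we integrate by parts once and insert \eqref{kinI}. The time derivative produces $de_{|I|}/dt$ and a term with $\partial_t\alpha$. The transport term is $O(\norm{\tilde v}_{W^{1,\infty}}\norm f^2_{j+1})$ after a further integration by parts. The function $Z^I(\beta\cdot y)$ occurs only in case (C) and lies in the kernel of $\Delta+\lambda$. It therefore contributes only through $\alpha-\Id$, by $O(|\beta|\norm f_{j+1}^2)$. Altogether,
\begin{equation}\label{step1}
\Big|\frac{de_i}{dt}-\mathcal J_i\Big|\leq\mathcal T+Cb\norm f_{j+1}W_j,\qquad i\in\{0,j\}.
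\end{equation}

\textit{Step 2: the dissipation of order zero.} Take $\phi=w$ in \eqref{weq}. Korn's inequality and Lemmas \ref{resid} and \ref{press} give
\begin{equation}\label{step2}
\mathcal J_0+C^{-1}W_0^2\leq Cb^2\norm f^2_{j+1}.
\end{equation}

\textit{Step 3: the dissipation of order $j$.} Let $\chi_1\in C_c^\infty(-3\delta,3\delta)$ be equal to $1$ on $[-2\delta,2\delta]$. For $|I|=j$ take $\phi=\chi_1Z^Iw$ in \eqref{weqI}. Then $\norm\phi_{H^1}\lesssim W_j$ and $\sup_z\norm\phi_0\lesssim\nu_j$. Outside $\{|z|\leq\delta\}$ the field $w=u-u_0$ solves the homogeneous Stokes system, so all its derivatives are $O(W_0)$ on $2\delta\leq|z|\leq3\delta$. Korn's inequality in $H_0^1$ then shows that
\[
\sum_{|I|=j}\mathfrak a(Z^Iw,\chi_1Z^Iw)\geq C^{-1}W_j^2-CW_{j-1}^2.
\]

To estimate the pressure term we write
\[
\dv_\eta Z^Iw=Z^IG-[Z^I,\eta_z]\dv w^y+[Z^I,\nabla\eta]\cdot w^y_z.
\]
In the norm $\norm\cdot_+$, the first commutator is bounded by $C\sup_z\norm w_j$. The second one is bounded by $C\eps^{-1/2}\sup_z\norm{\nabla\eta}_mW_{j-1}\lesssim W_{j-1}$. Hence
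\[
\Big|\int_\cC Z^Iq\,\dv_\eta\phi\Big|\lesssim\Pi_j\big(\nu_j+b\norm f_{j+1}\big).
\]

The bound for $R_2$ in \eqref{R12} is not useful here, so we integrate by parts in $y$. We have
\[
\norm{[Z^I,h_\eps]q}_1\lesssim\norm q_j+\mathbf 1_{j=m}\norm{h_\eps}_{m+1}\norm q_2,\qquad\int_{-\eps}^0\norm q_i\,dz\lesssim\Pi_i.
\]
Thus $|R_2|\lesssim(\Pi_j+\mathbf 1_{j=m}\norm{h_\eps}_{m+1}\Pi_2)\nu_j$. Together with \eqref{R12}, \eqref{R3} and Lemma \ref{resid}, this gives
\begin{align*}
\mathcal J_j+C^{-1}W_j^2\leq{}&C\big(W_{j-1}+\Pi_{j-1}+b\norm f_{j+1}\big)W_j+C\Pi_j\big(\nu_j+b\norm f_{j+1}\big)\\
&+C\big(\norm f_j\norm f_{j+1}+\mathbf 1_{j=m}\norm{h_\eps}_{m+1}\Pi_2\big)\nu_j.
\end{align*}
We insert \eqref{Pi} and \eqref{Pj}. By \eqref{interp} and Young's inequality, $W_j\nu_j\leq\theta W_j^2+C_\theta W_0^2$ for every $\theta>0$. It follows that
\begin{equation}\label{step3}
\mathcal J_j+C^{-1}W_j^2\leq CW_0^2+\mathcal T.
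\end{equation}

Add $K_0$ times \eqref{step2} to \eqref{step3}, with $K_0$ so large that $CW_0^2$ is absorbed. Then \eqref{step1} and Young's inequality give \eqref{energy}.
\end{proof}

\begin{nota}
The constants in \eqref{energy} depend on $\norm{h_\eps}_m$ but not on $\norm{h_\eps}_{m+1}$. We shall first use $j=m-1$ to control $\Pi_2$. The inequality for $j=m$ is then linear in the highest norm, which allows us to cover the whole lifespan of the limit problems.
\end{nota}

\section{Validity of the Geometric Free Boundary Problem}\label{S4}

\begin{thm}\label{T1}
Let $(\Gamma,h)$ be a smooth solution of \eqref{GF} on $[0,T]$, and let $\ell\in\mathbb N$. There are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$, the solution of \eqref{TF}, \eqref{data} exists and is smooth on $[0,T]$. Its interfaces have the form $\Gamma^\pm(t)=\{x+\rho^\pm(x,t)n(x,t):x\in\Gamma(t)\}$, with
\begin{equation}\label{rate}
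\norm{\rho^\pm}_{C^\ell(\Gamma(t))}+\Big\lVert\frac{\rho^+-\rho^-}\eps-h\Big\rVert_{C^\ell(\Gamma(t))}\leq C\eps(1+t),\qquad0\leq t\leq T.
\end{equation}
If {\rm(R)} holds, the same is true with $T$ replaced by $t_\eps=\eps^{-1/4}$ and with $C$ independent of $\eps$.
\end{thm}

\begin{proof}
We prove the two assertions by the same argument. For the first one we use case (A) on $[t_0,t_1]=[0,T]$. For the second one we use case (B) on $[t_0,t_1]=[T_0,t_\eps]$, where $T_0$ is a large fixed time. Let $m\geq\max(6,\ell+3)$. Choose $M$ so that $\norm{\hat h}_m\leq M/2$, $\hat h\geq2/M$ and $\operatorname{dist}(\gamma,\partial D)\geq1/M$. In case (B), $M$ is independent of $T_0$ by Lemma \ref{expo}.

At $t_0$ we have $\norm f_{m+1}+\norm{h_\eps-\hat h}_{m+1}\lesssim\eps$. This follows from \eqref{data} in case (A), and from the first assertion in case (B). Consider the largest subinterval starting at $t_0$ on which the solution exists, \eqref{H} holds and $\norm f_{m+1}\leq\eps^{2/3}$. Define
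\[
Y_j=E_j+(1+t)^{-2}\norm{(1-P)f}_0^2.
\]
In case (B) the quantity $(1+t)^2(b+\eps^{2/3})$ is small if $T_0$ is large and $\eps$ is small. So in both cases \eqref{coer} gives
\[
\norm{Pf}^2_{j+1}+(1+t)^{-2}\norm f^2_{j+1}\lesssim Y_j,\qquad\norm{h_\eps}^2_{m+1}\lesssim1+\eps^{-2}Y_m.
\]
By \eqref{kin}, $\norm{f_t}_0\lesssim W_0+b\norm f_{j+1}$. Proposition \ref{main} and Young's inequality yield
\begin{equation}\label{Y}
Y_j'+\tfrac{c_0}2W_j^2\leq C\omega(t)Y_j+C\,\mathbf 1_{j=m}(1+\eps^{-2}Y_m)\Pi_2^2,\qquad\omega=(1+t)^{-2}+(1+t)^2(b+\eps^{4/3}).
\end{equation}
The integral of $\omega$ over $[t_0,t_1]$ is bounded independently of $\eps$.

For $j=m-1$, Gronwall's lemma gives $Y_{m-1}+\int W^2_{m-1}dt\lesssim\eps^2$. By \eqref{Pi} with $j=m-1$ we have $\Pi_2^2\lesssim W_2^2+\omega Y_{m-1}$, and so $\int\Pi_2^2\,dt\lesssim\eps^2$. Now \eqref{Y} with $j=m$ gives $Y_m+\int W_m^2dt\lesssim\eps^2$. In particular,
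\begin{equation}\label{fbound}
\norm{Pf}_{m+1}\lesssim\eps,\qquad\norm f_{m+1}\lesssim\eps(1+t)\lesssim\eps^{3/4}.
\end{equation}

It remains to compare the thicknesses. By \eqref{thick} and \eqref{thick0}, the difference $g=h_\eps-\hat h$ solves $g_t+\dv(g\bar v)=-\dv(\hat h(\bar v-v_0))$. Therefore
\[
\frac d{dt}\norm g_{m-1}\lesssim\norm{\bar v}_m\norm g_{m-1}+\norm{\bar v-v_0}_m.
\]
Here $\norm{v_0}_m\lesssim b$, and $\norm{\bar v-v_0}_m\lesssim W_m+b\norm f_m$ has integral $O(\eps(1+t)^{1/2})$ over $[t_0,t]$. We obtain $\norm g_{m-1}\lesssim\eps(1+t)^{1/2}$. Since $\norm g_{m+1}\lesssim1$, interpolation shows that $\norm g_m\to0$ uniformly in $t$.

Thus the bounds assumed for $f$ and $h_\eps$ hold strictly when $\eps$ is small. By Proposition \ref{local} the subinterval is all of $[t_0,t_1]$. Finally, \eqref{rrho} gives $\rho^\pm=O(f)$ and $(\rho^+-\rho^-)/\eps=J_0^{-1}h_\eps(1+O(f))$, with smooth remainders. This proves \eqref{rate}.
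\end{proof}

\begin{nota}
Since $h$ is positive on $[0,T]$, the distance between the interfaces is bounded below by a multiple of $\eps$. So a thin layer does not break while the Geometric Free Boundary Problem has a smooth solution, as the formal analysis of \cite{PV} suggested.
\end{nota}

\section{Derivation of a nonlocal thin film equation for long times}\label{S5}

From now on we assume (R). Thus $\cS=\mathbb S^{d-1}$ and $\lambda=d-1$.

\subsection{Formulation of the equation}
Let $\mathcal O$ be the set of centres of closed unit balls contained in $D$. For $c\in\mathcal O$, let $\mathcal V_c$ be the space of solenoidal fields $\phi\in H^1_0(D)$ whose trace on the sphere has the form
\[
\phi(c+y)=\beta_\phi+v_\phi(y),\qquad\beta_\phi\in\R^d,\quad v_\phi(y)\cdot y=0.
\]
These are the flows that keep the sphere spherical. Given a tangent field $\Psi$, there is a unique $V\in\mathcal V_c$ such that
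\begin{equation}\label{Vdef}
2\mu\int_De(V):e(\phi)\,dx=\int_\cS\Psi\cdot v_\phi\,dy\qquad\text{for all }\phi\in\mathcal V_c.
\end{equation}
We write $\mathcal M_c\Psi=v_V$ and $\mathcal B_c\Psi=\beta_V$. The limit problem is
\begin{equation}\label{slow}
\partial_sH+\dv(H\mathcal M_c\Psi)=0,\qquad\frac{dc}{ds}=\mathcal B_c\Psi,\qquad\Psi=\tfrac12H\,\nabla(\Delta H+\lambda H),
\end{equation}
with $(c,H)(0)=(c_\infty,h_\infty)$. Solutions are understood to satisfy $H>0$ and $c\in\mathcal O$. They conserve $\int H$, and taking $\phi=V$ in \eqref{Vdef} gives
\begin{equation}\label{slowen}
\frac d{ds}\,\frac14\int_\cS\big(|\nabla PH|^2-\lambda|PH|^2\big)dy=-\mathcal D,\qquad\mathcal D=2\mu\int_D|e(V)|^2dx\simeq\norm\Psi^2_{-1/2}.
\end{equation}
The equivalence is uniform for $c$ in compact subsets of $\mathcal O$. The equilibria are the pairs with $PH=0$, that is, $H=a_0+a_1\cdot y$ with $a_0>|a_1|$. They describe two nested spheres, which need not be concentric.

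\begin{lem}\label{slowwp}
Problem \eqref{slow} has a maximal smooth solution, defined on an interval $[0,S_*)$. It can be continued as long as $\norm H_7$ and $1/H$ are bounded and $c$ stays in a compact subset of $\mathcal O$. It is unique among the solutions with $H\in L^\infty_sH^7\cap H^1_sH^5$ and $c\in H^1_s$.
\end{lem}

\begin{proof}
Consider the sum of the interior and exterior operators that map Dirichlet data of zero flux on the sphere to the Stokes traction. It is a pseudodifferential operator of order one, and it is coercive in $H^{1/2}$ by Korn's inequality. In coordinates centred at $c$, a change of $c$ only moves $\partial D$. It therefore changes this operator by a smoothing operator, which depends smoothly on $c$.

Problem \eqref{Vdef} inverts the compression of this operator to the fields $\beta+v$. Hence $\mathcal M_c$ is a pseudodifferential operator of order $-1$ with a positive definite principal symbol $\mathsf m(y,\xi)$, and $\mathcal B_c$ is bounded on every Sobolev space. Both depend smoothly on $c$. So \eqref{slow} is quasilinear parabolic, with principal symbol $-\frac12H^2|\xi|^2\,\xi\cdot\mathsf m\xi$. Existence and continuation follow from the theory quoted in Proposition \ref{local}.

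Let $(\tilde c,\tilde H)$ be another solution in the stated class, and $g=H-\tilde H$. Then $g_s+\frac12\dv(H\mathcal M_c(H\nabla\Delta g))$ is bounded in $L^2$ by $C(\norm g_1+|c-\tilde c|)$, and so is $d(c-\tilde c)/ds$. G\aa rding's inequality gives
\[
\frac d{ds}\big(\norm g_0^2+|c-\tilde c|^2\big)+C^{-1}\norm g^2_{3/2}\leq C\big(\norm g_1^2+|c-\tilde c|^2\big).
\]
Uniqueness follows by interpolation and Gronwall's lemma.
\end{proof}

\subsection{Convergence}

\begin{thm}\label{T2}
Assume {\rm(R)}. Let $0<S<S_*$ and $\ell\in\mathbb N$. For small $\eps$ the solution of \eqref{TF}, \eqref{data} exists and is smooth on $[0,S\eps^{-2}]$. Let $c_\eps(t)$ be the barycentre of the region enclosed by $\Gamma^+(t)$. For $t_\eps\leq t\leq S\eps^{-2}$ we have $\Gamma^\pm(t)=\{c_\eps(t)+(1+\rho^\pm(y,t))y\}$ with $\norm{\rho^\pm}_{C^\ell}\leq C\eps$, and
\begin{equation}\label{conv}
\lim_{\eps\to0}\ \sup_{t_\eps\leq t\leq S\eps^{-2}}\Big(|c_\eps(t)-c(\eps^2t)|+\Big\lVert\frac{\rho^+-\rho^-}\eps(t)-H(\eps^2t)\Big\rVert_{C^\ell}\Big)=0.
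\end{equation}
\end{thm}

\begin{nota}
Unless $h_\infty$ is an equilibrium profile, $H$ is not constant in time, by \eqref{slowen}. Theorems \ref{T1} and \ref{T2} then show that the Geometric Free Boundary Problem gives the correct thickness for $t=o(\eps^{-2})$, and that this range is optimal. Like \eqref{GF}, problem \eqref{slow} does not involve $\mu_2$.
\end{nota}

We use case (C) with the path $c_\eps$. Then $w=u$, and $|\beta|\lesssim W_0$ because $c_\eps'$ is an average of $u$. The chart is $X=c_\eps+(1+d\,r)^{1/d}y$. The volume enclosed by $\Gamma^+$ is that of the unit ball, so $\int f^+=0$. The choice of the centre means that $\int(1+d\,f^+)^{1+1/d}y=0$. Since $f^-=f^+-\eps h_\eps$, under \eqref{H} we have
\begin{equation}\label{low}
\norm{(1-P)f}_0\lesssim\eps+\norm f_0^2\lesssim\eps.
\end{equation}

\begin{lem}\label{slowap}
Suppose that \eqref{H} holds on $[t_0,t_1]$, that $t_1-t_0\leq S\eps^{-2}$, and that $\norm{f(t_0)}_{m+1}\leq K\eps$. Then, on $[t_0,t_1]$ and with constants that may also depend on $K$ and $S$,
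\begin{equation}\label{slowb}
\norm f_{m+1}\lesssim\eps,\qquad\int_{t_0}^{t_1}W_m^2\,dt\lesssim\eps^2,\qquad\norm{P(f^++f^-)}_{m+1}\lesssim W_m+\eps^2.
\end{equation}
\end{lem}

\begin{proof}
Let $Y_j=E_j+\eps^2$. By \eqref{coer}, \eqref{low} and $h_\eps\geq1/M$, we have $Y_j\simeq\norm f^2_{j+1}$. The expansion of the curvature gives
\begin{equation}\label{klin}
k^\pm=-(\Delta+\lambda)Pf^\pm+O(\norm f_{j+1}^2)\quad\text{in }H^{j-1}.
\end{equation}
Combining this with \eqref{Pj}, we obtain
\begin{equation}\label{mean}
\norm{P(f^++f^-)}_{j+1}\lesssim W_j+Y_j.
\end{equation}

Take first $j=m-1$, and write $Y=Y_{m-1}$, $W=W_{m-1}$. We know that $\norm{f^+-f^-}_m\leq M\eps$ and $Y\lesssim\eps$. So \eqref{mean} gives $Y\lesssim\eps^2+W^2$, and then $Y^2\lesssim\eps^4+\eps W^2$. Proposition \ref{main} gives $Y'+\frac{c_0}2W^2\leq CY^2$. Hence $Y'+\frac{c_0}4W^2\leq C\eps^4$, and we conclude that
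\[
\norm f_m\lesssim\eps,\qquad\int_{t_0}^{t_1}W_{m-1}^2\,dt\lesssim\eps^2.
\]

By \eqref{Pi} we now have $\Pi_2\lesssim W_{m-1}+\eps^2$. Also $W_3\leq\eps^2+\eps^{-2}W_{m-1}^2$ and $\norm{h_\eps}_{m+1}^2\lesssim\eps^{-2}Y_m$. Proposition \ref{main} with $j=m$ becomes
\[
Y_m'+\tfrac{c_0}2W_m^2\leq C\big(\eps^2+\eps^{-2}W^2_{m-1}\big)Y_m.
\]
The coefficient has a bounded integral, so Gronwall's lemma gives the first two bounds in \eqref{slowb}. The third one follows from \eqref{mean}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\textit{Step 1: change of reference.} Let $m\geq\max(6,\ell+2)$. At time $t_\eps$ the surface $\Gamma$ is closer to the limit sphere than any power of $\eps$. In the coordinates of case (B) we have $\int f^+=0$, because $\Gamma^+$ and $\Gamma$ enclose the same volume. By \eqref{fbound}, which holds for every $m$,
\[
f^\pm=a_\eps\cdot y+O(\eps),\qquad |a_\eps|\lesssim\eps^{3/4},\qquad h_\eps=h_\infty+o(1)
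\]
in every Sobolev norm. Since $|a_\eps|^2\lesssim\eps$, both interfaces are $O(\eps)$-close to the unit sphere with centre $c_\infty+a_\eps$, and $c_\eps=c_\infty+a_\eps+O(\eps)$. The change to the coordinates of case (C) differs from the identity by $O(\eps^{3/4})$, with all its derivatives. It therefore changes the difference $f^+-f^-$ by $O(\eps^{7/4})$. In the new coordinates,
\[
\norm{f(t_\eps)}_{m+1}\lesssim\eps,\qquad\norm{h_\eps(t_\eps)-h_\infty}_{m+1}+|c_\eps(t_\eps)-c_\infty|\to0.
\]

\textit{Step 2: compactness.} We use the time $s=\eps^2(t-t_\eps)$. The shift does not affect \eqref{conv}, because $\eps^2t_\eps\to0$. Fix a small $\theta>0$. Let $S_\eps\leq S$ be the largest time up to which
\[
\norm{h_\eps-H}_m+|c_\eps-c|\leq\theta,\qquad\norm f_{m+1}\leq\sqrt\eps.
\]
On $[0,S_\eps]$ condition \eqref{H} holds with a fixed $M$, so Lemma \ref{slowap} applies. Thus $h_\eps$ is bounded in $L^\infty_sH^{m+1}$ and $\eps^{-2}W_m$ is bounded in $L^2_s$. It follows that $\eps^{-2}u$ is bounded in $L^2_sH_0^1(D)$ and $dc_\eps/ds$ in $L^2_s$. By \eqref{thick}, $\partial_sh_\eps$ is bounded in $L^2_sH^{m-1}$.

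Beyond $S_\eps$ we extend $(c_\eps,h_\eps)$ as a constant and $u$ by zero. Along a subsequence, $S_\eps\to\tilde S$,
\[
(c_\eps,h_\eps)\to(\tilde c,\tilde H)\ \text{ in }C([0,S];\R^d\times H^m),\qquad\eps^{-2}u\rightharpoonup V\ \text{ in }L^2_sH^1_0(D).
\]
We claim that $(\tilde c,\tilde H)$ solves \eqref{slow} on $[0,\tilde S]$.

\textit{Step 3: the kinematic equations.} The traces of an $H^1$ function on two nearby graphs differ in $L^2$ by at most a constant times its norm times the square root of their distance. So the traces of $\eps^{-2}u$ on $\Gamma^+$, and its averages across the layer, converge weakly to $V(\tilde c+y)$. In the identity
\[
\partial_sf^+=(\eps^{-2}u-dc_\eps/ds)\cdot N^+
\]
the left hand side tends to zero as a distribution. Hence $V\in\mathcal V_{\tilde c}$ and $\beta_V=d\tilde c/ds$ for almost every $s$. Moreover $\eps^{-2}\bar v\rightharpoonup v_V$, and \eqref{thick} gives $\partial_s\tilde H+\dv(\tilde Hv_V)=0$.

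\textit{Step 4: the balance of forces.} Let $\phi\in\mathcal V_{c_\eps}\cap C_c^\infty(D)$. On a closed surface $\int\kappa n\,dA=0$, and $\phi-\beta_\phi$ has zero flux. Therefore \eqref{TF} gives
\[
\mathfrak a(u,\phi)=-\sum_\pm\int_\cS k^\pm(\phi-\beta_\phi)\cdot N^\pm dy.
\]
The field $\phi-\beta_\phi$ is solenoidal and has components $(v_\phi,0)$ at $r=0$. Its $r$-component is thus $-r\dv v_\phi+O(r^2)$, and $(\phi-\beta_\phi)\cdot N^\pm=-\dv(f^\pm v_\phi)+O(\eps^2)$. By \eqref{klin},
\[
\mathfrak a(u,\phi)=\sum_\pm\int_\cS f^\pm\,\nabla(\Delta+\lambda)f^\pm\cdot v_\phi\,dy+O(\eps^3).
\]
With $g=f^++f^-$ we have
\[
\sum_\pm f^\pm\nabla(\Delta+\lambda)f^\pm=\frac{\eps^2}2h_\eps\nabla(\Delta+\lambda)h_\eps+\frac12\,g\,\nabla(\Delta+\lambda)Pg.
\]
The last term is $O(\eps W_m+\eps^3)$ by \eqref{slowb}. Replacing $\mu_\eps$ by $\mu$ costs $O(\sqrt\eps\,W_0)$. We arrive at
\begin{equation}\label{almost}
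2\mu\int_De(\eps^{-2}u):e(\phi)\,dx=\frac12\int_\cS h_\eps\nabla(\Delta+\lambda)h_\eps\cdot v_\phi\,dy+O\big(\sqrt\eps\,(1+\eps^{-2}W_m)\norm\phi_{C^3}\big).
\end{equation}

Now fix $s_0<\tilde S$ and $\phi_0\in\mathcal V_{\tilde c(s_0)}\cap C_c^\infty(D)$. For $s$ near $s_0$ the translate $\phi_0(x-c_\eps(s)+\tilde c(s_0))$ is admissible in \eqref{almost}. We multiply by a test function of $s$, integrate, and let $\eps\to0$. This gives \eqref{Vdef}, with $\Psi=\frac12\tilde H\nabla(\Delta+\lambda)\tilde H$, for the translates of $\phi_0$ and almost every $s$ near $s_0$.

Smooth compactly supported fields are dense in each $\mathcal V_c$. Indeed, one approximates by solenoidal fields in $C_c^\infty(D)$ and removes the error in the normal trace with a solenoidal extension. Using a countable dense family of test fields, we obtain \eqref{Vdef} for almost every $s$. This proves the claim.

\textit{Step 5: conclusion.} By Lemma \ref{slowwp}, $(\tilde c,\tilde H)=(c,H)$ on $[0,\tilde S]$. As the subsequence was arbitrary, $\norm{h_\eps-H}_m+|c_\eps-c|\to0$ uniformly on $[0,S_\eps]$. Also $\norm f_{m+1}\lesssim\eps$ there. By Proposition \ref{local}, $S_\eps=S$ for small $\eps$. We return to $\rho^\pm$ by means of \eqref{rrho}.
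\end{proof}

\section{Global existence and positivity of the thickness}\label{S6}

\subsection{Layers that never break}

\begin{thm}\label{T3}
For every equilibrium $(c_*,H_*)$ of \eqref{slow} there is $\delta_*>0$ with the following property. Assume {\rm(R)}, and suppose that
\begin{equation}\label{near}
|c(s)-c_*|+\norm{H(s)-H_*}_7<\delta_*\qquad\text{for some }s\in[0,S_*).
\end{equation}
Then, for all small $\eps$, the solution of \eqref{TF}, \eqref{data} exists and is smooth for all $t\geq0$, and the distance between its interfaces is at least $\eps/C$. As $t\to\infty$ the interfaces converge in $C^4$ to two disjoint nested spheres, with rate $Ce^{-a\eps^2t}$. The constants $a,C>0$ do not depend on $\eps$. Moreover $S_*=\infty$, and \eqref{conv} holds with $S=\infty$ and $\ell=4$.
\end{thm}

\begin{proof}
The argument is of \L ojasiewicz--Simon type. Let $m=6$. Choose $\theta>0$ so that the first three conditions in \eqref{H} hold, with a fixed $M$, whenever $(c_\eps,h_\eps)$ belongs to
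\[
\mathcal U=\{(c,H):|c-c_*|+\norm{H-H_*}_7\leq\theta\}.
\]
Condition \eqref{near} holds on an interval of values of $s$. By \eqref{slowb} there is a time $t_1$, with $\eps^2t_1$ in that interval, at which $W_6=O(\eps^2)$. At that time $\norm{P(f^++f^-)}_7=O(\eps^2)$. By Theorem \ref{T2}, for small $\eps$,
\[
|c_\eps-c_*|+\norm{h_\eps-H_*}_7+\eps^{-1}\norm{Pf}_7\leq C\delta_*\qquad\text{at }t=t_1.
\]
Here and in the bootstrap argument below, the constants do not depend on $\delta_*$ or $t_1$.

Let $[t_1,t_2)$ be the largest interval on which $(c_\eps,h_\eps)\in\mathcal U$, $\norm{Pf}_7\leq\eps$ and $\norm f_7\leq\sqrt\eps$. By \eqref{low}, $\norm f_7\lesssim\eps$ there. Put $\mathcal E=\mathcal E(\Gamma^+)+\mathcal E(\Gamma^-)$. The enclosed volumes are conserved, so $\mathcal E'=-\mathfrak a(u,u)\leq-C^{-1}W_0^2$. Lemma \ref{deficit} and \eqref{loj} give
\[
\mathcal E\lesssim\norm k_{-1}^2\lesssim\eps^{-2}W_0^2.
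\]
By \eqref{klin} we also have $\mathcal E(t_1)\lesssim\delta_*^2\eps^2$. Hence $\mathcal E\lesssim\delta_*^2\eps^2e^{-2a\eps^2(t-t_1)}$ for some $a>0$.

Write $\hat W_i=\eps^{-2}W_i$ and $s=\eps^2(t-t_1)$. For $l=0,1,\dots$ let $\mathcal I_l$ be the part of $[l,l+1]$ on which $t<t_2$. The decay of $\mathcal E$, and Lemma \ref{slowap} applied to each $\mathcal I_l$, give
\begin{equation}\label{unit}
\int_{\mathcal I_l}\hat W_0^2\,ds\lesssim\delta_*^2e^{-2al},\qquad\int_{\mathcal I_l}\hat W_6^2\,ds\lesssim1.
\end{equation}

We now estimate the right hand side of \eqref{energy} with $j=6$. By \eqref{interp}, \eqref{loj} and \eqref{Pi},
\begin{gather*}
|\beta|+W_3+\nu_6\lesssim\eps^2\hat W_0^{1/12}\hat W_6^{11/12},\qquad\norm k_4\lesssim\norm k_{-1}^{1/6}\norm k_5^{5/6}\lesssim\eps\hat W_0^{1/6},\qquad\Pi_2\lesssim W_3+\eps\norm k_4.
\end{gather*}
Therefore $dE_6/ds\leq C\eps^2\hat W_0^{1/12}(1+\hat W_6)^{23/12}$. By H\"older's inequality and \eqref{unit}, $E_6$ increases on $\mathcal I_l$ by at most $C\eps^2(\delta_*e^{-al})^{1/12}$. Summing over $l$ and using \eqref{coer}, we obtain
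\[
\norm{Pf}_7^2\leq C(\delta_*^{1/12}+\eps)\eps^2\qquad\text{on }[t_1,t_2).
\]
This also controls $Ph_\eps$. For the centre and the remaining modes we use \eqref{thick} and \eqref{kin}:
\begin{equation}\label{tail}
|c_\eps'|+\norm{\partial_th_\eps}_{-1}+\norm{f_t}_0\lesssim W_0,\qquad\int_{\mathcal I_l}\hat W_0\,ds\lesssim\delta_*e^{-al}.
\end{equation}
Since $W_0\,dt=\hat W_0\,ds$, the quantities $c_\eps$ and $(1-P)h_\eps$ move by $O(\delta_*)$. If $\delta_*$ and $\eps$ are small, all the conditions that define $t_2$ hold strictly. By Proposition \ref{local}, $t_2=\infty$.

By \eqref{tail} and interpolation, $c_\eps$ converges as $t\to\infty$, and $f$ and $h_\eps$ converge in $H^6\subset C^4$. The convergence is exponential in $\eps^2t$, uniformly in $\eps$. The limit surfaces have $\mathcal E=0$, so they are spheres. They are disjoint because $h_\eps\geq1/M$.

By Theorem \ref{T2} the solution $(c,H)$ eventually remains in $\mathcal U$, so $S_*=\infty$. It inherits the same exponential bound. The uniformity of these bounds extends \eqref{conv} to $S=\infty$.
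\end{proof}

\begin{nota}
The hypotheses hold with $s=0$ if $\Gamma_0$ is a unit sphere and $h_0$ is close in $H^7$ to any profile $a_0+a_1\cdot y$ with $a_0>|a_1|$. The size of the neighbourhood does not depend on $\eps$.
\end{nota}

\subsection{An entropy in two dimensions}
Let $d=2$. We now denote by $y\in\R/2\pi\mathbb Z$ the angle, and we write $H=\sum_lH_le^{ily}$. Let $\Lambda$ be the Fourier multiplier $|l|$. The force in \eqref{slow} is a derivative:
\[
\Psi=\tfrac12\Theta_y,\qquad\Theta=HH_{yy}-\tfrac12H_y^2+\tfrac12H^2.
\]
We also introduce the nonnegative function
\[
Q=6\sum_{i\geq2}i(i-1)\Big|\sum_{l\geq i}H_le^{ily}\Big|^2.
\]

\begin{thm}\label{T4}
Let $d=2$, and suppose that $c(s)$, $0\leq s<S_*$, stays in a compact subset of $\mathcal O$.
\begin{itemize}
\item[i.] For $s<S_*$,
\[
\int\frac{dy}{H(s)}+\frac1{4\mu}\int_0^s\!\!\int\frac QH\,dy\,ds'\leq e^{C\sqrt s}\int\frac{dy}{h_\infty}.
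\]
\item[ii.] If $S_*<\infty$, then $\sup_{s<S_*}\norm{H_y}_{L^\infty}=\infty$.
\item[iii.] If $\inf_{s<S_*}\min_yH>0$, then $S_*=\infty$ and $(c,H)$ converges in every $C^\ell$ to an equilibrium. In particular the conclusions of Theorem \ref{T3} hold.
\end{itemize}
\end{thm}

The entropy comes from the following identity.

\begin{lem}\label{ident}
Every smooth real periodic function $H$ satisfies $\Lambda\Theta=Q-H(\Lambda^3-\Lambda)H$. Consequently $\int H^{-1}\Lambda\Theta\,dy=\int H^{-1}Q\,dy\geq0$ if $H>0$.
\end{lem}

\begin{proof}
Let $\mathsf p(l)=l^3-l$. The symmetric bilinear symbol of $\Theta$ is $-\frac12(l_1^2-l_1l_2+l_2^2-1)$, and
\[
(l_1+l_2)(l_1^2-l_1l_2+l_2^2-1)=\mathsf p(l_1)+\mathsf p(l_2).
\]
Hence the symbol of $\Lambda\Theta+H\,\mathsf p(\Lambda)H$ is
\[
\tfrac12\big[\mathsf p(|l_1|)+\mathsf p(|l_2|)-\operatorname{sgn}(l_1+l_2)\big(\mathsf p(l_1)+\mathsf p(l_2)\big)\big].
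\]
It vanishes if $l_1l_2\geq0$, and it equals $\mathsf p(\min(|l_1|,|l_2|))$ otherwise. Thus
\[
\Lambda\Theta+H\,\mathsf p(\Lambda)H=2\sum_{l,l'\geq1}\mathsf p(\min(l,l'))\,H_l\overline{H_{l'}}\,e^{i(l-l')y}.
\]
Since $\mathsf p(l)-\mathsf p(l-1)=3l(l-1)$, the right hand side is $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
We first compute $\mathcal M_c$. Modulo smoothing operators we may replace $D$ by $\R^2$. Let $|l|\geq2$ and $\varrho=|x-c|$. Consider the stream function $\frac12(\varrho^2-1)\varrho^{\pm|l|}e^{ily}$, with the upper sign inside the circle and the lower sign outside. It is biharmonic on each side. On the circle its velocity is tangential and equals $e^{ily}$, and the tangential stress jumps by $4\mu|l|e^{ily}$. Therefore $\mathcal M_c=(4\mu\Lambda)^{-1}+\mathcal K_c$ on functions of zero mean, where $\mathcal K_c$ is smoothing, uniformly in $c$. The velocity $v=\mathcal M_c\Psi$ satisfies
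\begin{equation}\label{vy}
v_y=-\frac1{8\mu}\Lambda\Theta+(\mathcal K_c\Psi)_y.
\end{equation}

\textit{Proof of i.} From $H_s+(Hv)_y=0$, \eqref{vy} and Lemma \ref{ident} we obtain
\[
\frac d{ds}\int\frac{dy}H=2\int\frac{v_y}H\,dy\leq-\frac1{4\mu}\int\frac QH\,dy+C\mathcal D^{1/2}\int\frac{dy}H.
\]
By \eqref{slowen}, $\int_0^s\mathcal D^{1/2}\leq C\sqrt s$. Gronwall's lemma gives i.

\textit{A lower bound for $H$ controls all its derivatives.} Since $H$ is positive and has constant mass, $(1-P)H$ is bounded. By \eqref{slowen}, $\norm H_1$ is bounded. Suppose that $H\geq1/M$. Let $j\geq2$, $N=1+\norm H_{j+3/2}$ and $\vartheta=(j+\frac12)^{-1}$. Interpolation gives
\[
\norm H_i\lesssim N^{(i-1)\vartheta}\quad(1\leq i\leq j+1),\qquad\norm H_{W^{1,\infty}}\lesssim N^{\vartheta/2}.
\]
Moreover $\norm v_i\lesssim\norm\Theta_i\lesssim\norm H_{i+2}$, and so $\norm v_{L^\infty}\lesssim N^{3\vartheta/2}$.

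Put $g=H\partial_y^{j+1}H$. Multiplication by $H$ and by $1/H$ is bounded in $H^{1/2}$, so $1+\norm g_{1/2}\simeq N$. We have
\[
\frac12\frac d{ds}\norm{\partial_y^jH}_0^2=\int g\,\partial_y^jv+\int\partial_y^{j+1}H\,[\partial_y^j,H]v.
\]
The last integral is bounded by
\[
C\norm H_{j+1}\big(\norm{H_y}_{L^\infty}\norm v_{j-1}+\norm H_j\norm v_{L^\infty}\big)\lesssim N^{(2j+1/2)\vartheta}.
\]
In the first integral we use \eqref{vy} and write $\partial_y^{j-1}\Theta=g+R$. For $i=0,1$ we have $\norm R_i\lesssim\norm H_{W^{1,\infty}}\norm H_{j+i}$, whence $\norm R_{1/2}\lesssim N^{j\vartheta}$. The function $\mathcal K_c\Psi$ is bounded in every norm, because $\norm\Theta_{-2}\lesssim\norm H_1^2$. The main term is $-(8\mu)^{-1}\int g\Lambda g$, and all the others are bounded by powers of $N$ smaller than $2$. Hence
\[
\frac d{ds}\norm{\partial_y^jH}_0^2+C^{-1}N^2\leq C.
\]
So every norm $\norm H_j$ is bounded, uniformly in time, as long as $H\geq1/M$.

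\textit{Proof of ii.} If $|H_y|\leq L$, then $\int H^{-1}dy\geq\frac2L\log(1+\pi L/\min H)$. By i, $H$ is bounded from below on bounded time intervals. By the previous step and Lemma \ref{slowwp}, $S_*=\infty$.

\textit{Proof of iii.} As before $S_*=\infty$, and now all norms of $H$ are bounded on $[0,\infty)$. Moreover,
\[
\mathcal D\gtrsim\norm{(H_{yy}+H)_y}_{-1/2}^2\gtrsim\norm{PH}_1^2.
\]
By \eqref{slowen}, both $\norm{PH}_1$ and $\int_s^\infty\mathcal D^{1/2}$ decay exponentially. Since $\norm{H_s}_{-1}+|dc/ds|\lesssim\mathcal D^{1/2}$, the pair $(c,H)$ converges. By interpolation it converges in every $C^\ell$. The limit is an equilibrium, and \eqref{near} holds for large $s$.
\end{proof}

\end{document}
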